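\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the tail asymptotics\\ for the gap between the two BBM leaders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Brunet, Graham, Mytnik, Roquejoffre and Ryzhik found the sharp tail of the limiting gap $d_{12}$ between the two rightmost particles of branching Brownian motion. We give a short proof of their theorem, with the same constant, error term and moment assumption. Two explicit barriers for a linearized Fisher--KPP equation reduce the problem to the hitting time of a level by a Brownian motion with drift. The estimates we need on the Fisher--KPP front are derived from the classical theorems of Kolmogorov--Petrovskii--Piskunov and Bramson.
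\end{abstract}

\section{Introduction}

Start a branching Brownian motion (BBM) from one particle at the origin. Particles diffuse independently with variance $2t$, and each is replaced at rate $1$ by $k$ children with probability $p_k$. We suppose that $p_0=p_1=0$ and that
\begin{equation}\label{eq:moment}
\sum_{k\ge2}k^{1+\beta}p_k<\infty\quad\text{for some }\beta\in(0,1).
\end{equation}
List the positions at time $t$ as $x_1(t)\ge x_2(t)\ge\cdots$, with $x_2(t)=-\infty$ until the first branching. Set
\[
N=\sum_{k\ge2}kp_k,\qquad \kappa=\sqrt N,\qquad \lambda=\sqrt{N-1},\qquad \gamma=\kappa-\lambda,\qquad c_*=2\lambda .
\]

The link with PDEs is McKean's formula \cite{McK}. For measurable $u_0\colon\R\to[0,1]$, the function
\begin{equation}\label{eq:mckean}
u(t,x)=1-\E\prod_k\big[1-u_0(x-x_k(t))\big]
\end{equation}
is the solution with initial condition $u_0$ of the Fisher--KPP equation
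\begin{equation}\label{eq:kpp}
\partial_tu=\partial_x^2u+f(u),\qquad f(u)=1-u-\sum_{k\ge2}p_k(1-u)^k .
\end{equation}
In particular, $u_0=\one_{(-\infty,0]}$ produces $H(t,x)=\P(x_1(t)\ge x)$. Write $f(u)=\lambda^2u-F(u)$. Then $F'(u)=\sum_k kp_k[1-(1-u)^{k-1}]$ is increasing and concave, and \eqref{eq:moment} gives
\begin{equation}\label{eq:F}
F(0)=F'(0)=0,\qquad F'(1)=N,\qquad F'(u)\le Cu^\beta .
\end{equation}
Thus $f$ is concave, positive on $(0,1)$, and of class $C^{1,\beta}$ on $[0,1]$.

Equation \eqref{eq:kpp} has a decreasing traveling wave $U(x-c_*t)$, so that $U''+c_*U'+f(U)=0$. We fix its translate, and with it a constant $A>0$, by requiring
\begin{equation}\label{eq:wave}
U(x)\sim xe^{-\lambda x}\quad\text{as }x\to+\infty,\qquad 1-U(x)\sim Ae^{\gamma x}\quad\text{as }x\to-\infty .
\end{equation}
We quote two classical theorems on \eqref{eq:kpp}.
\begin{itemize}
\item[(B)] \emph{Convergence to the wave} (Bramson \cite{Bramson}). Let $m(t)=c_*t-\frac3{2\lambda}\log(t+1)$. If $0\le u_0\le1$ equals $1$ near $-\infty$ and $0$ near $+\infty$, there is a shift $\bar x[u_0]\in\R$ such that $u(t,m(t)+x)\to U(x-\bar x[u_0])$ uniformly in $x$ as $t\to\infty$.
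\item[(K)] \emph{Monotonicity of slopes} (Kolmogorov, Petrovskii and Piskunov \cite{KPP}; see also \cite{Bramson}). We have $\partial_xH<0$ for $t>0$. For each $q\in(0,1)$, the value of $|\partial_xH(t,\cdot)|$ at the point where $H(t,\cdot)=q$ is nonincreasing in $t$.
\end{itemize}
We write $\bar x_0=\bar x[\one_{(-\infty,0]}]$ for the shift of $H$.

Seen from $m(t)$, binary BBM converges to a point process \cite{ABBS,ABK,BD}, and $d_{12}$ denotes the gap between its first two points. For a general offspring law we define $d_{12}$ as the limit in law of $x_1(t)-x_2(t)$. The existence of this limit is part of what we prove. The tail of $d_{12}$ is given by the following theorem of \cite{BBGMRR}.

\begin{theorem}\label{thm:main}
As $t\to\infty$, the gap $x_1(t)-x_2(t)$ converges in law to a finite random variable $d_{12}$. As $a\to\infty$,
\[
\P(d_{12}>a)=\frac{A\gamma}{2\lambda^2\sqrt\pi}\left(\frac a{2\sqrt N}\right)^{3\sqrt N/(2\lambda)}e^{-(\sqrt N+\sqrt{N-1})(a+\bar x_0)}\Big[1+O\big(a^{-1/2}\big)\Big].
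\]
\end{theorem}

In the October 2020 arXiv version of \cite{BBGMRR}, Theorem 1.1 prints the power as $3\sqrt N/2$. This is a misprint, harmless when $N=2$: Proposition 2.4 there, and the computation that follows it, give $3\sqrt N/(2\lambda)$.

For binary branching, the exponential rate was predicted by Brunet and Derrida \cite{BD} and proved by Cortines, Hartung and Louidor \cite{CHL}. The proof of the full asymptotics in \cite{BBGMRR} studies the linearization of \eqref{eq:kpp} around $H$. It splits the solution into a free part and several correctors, and estimates these on three time scales. It also uses two long-time results whose proofs are left as adaptations of \cite{NRR1}, and a convergence rate for $H$ from \cite{Graham,NRR2}.

From \cite{BBGMRR} we keep the linearized equation, the weight $\psi$ defined below, and the insight that the power of $a$ builds up before the time $a/(2\sqrt N)$. Reading gap statistics from the shifts of perturbed initial conditions goes back to \cite{BD}, and approximate adjoint solutions also appear in \cite{MRR}. The simplification is that we never estimate the linearized solution pointwise. We bound its $\psi$-moment with one pair of barriers and one stopping time, which takes Sections~\ref{sec:late} and~\ref{sec:early}. Sections~\ref{sec:shape} and~\ref{sec:position} prove the required facts about the front under \eqref{eq:moment} alone. No result of \cite{BBGMRR,Graham,NRR1,NRR2} is used.

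Below, $C$ and $c$ are positive constants whose values may vary. They depend only on the offspring law unless we say otherwise. We write $y_\pm=\max\{\pm y,0\}$, and integrals without limits are over $\R$.

\section{Outline of the proof of Theorem~\ref{thm:main}}

We state two lemmas on the front, use the second to express the law of $d_{12}$ through a Brownian expectation, and then give the asymptotics of that expectation.

\subsection*{The front in its own frame}

For $t>0$, define the position $\sigma$, the delay $\ell$ and the profile $h$ of the front by
\[
H(t,\sigma(t))=U(0),\qquad \ell(t)=c_*t-\sigma(t),\qquad h(t,y)=H(t,\sigma(t)+y).
\]
The function $\ell$ is $C^1$ and bounded near $t=0$. By (B) and (K),
\begin{gather}
\ell(t)=\frac3{2\lambda}\log(t+1)-\bar x_0+o(1)\quad\text{as }t\to\infty,\label{eq:rough}\\
h(t,y)\nearrow U(y)\ \text{ for }y\ge0,\qquad h(t,y)\searrow U(y)\ \text{ for }y\le0,\qquad\text{as }t\nearrow\infty.\label{eq:monotone}
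\end{gather}
In particular, $h\le CU$ everywhere.

Let $\psi(y)=-e^{\lambda y}U'(y)>0$. The wave equation gives
\begin{equation}\label{eq:ode}
(e^{\lambda y}U)''=e^{\lambda y}F(U),\qquad \psi''=F'(U)\psi .
\end{equation}
Here $e^{\lambda y}F(U)\le Ce^{-c|y|}$, and $F'(U)$ tends exponentially fast to $0$ at $+\infty$ and to $N$ at $-\infty$. Standard ODE asymptotics and \eqref{eq:wave} therefore yield
\begin{equation}\label{eq:psi}
\begin{gathered}
e^{\lambda y}U(y)=y_++O(1),\qquad \psi(y)=\lambda y_++O(1),\qquad \frac c{1+y_+}\le \frac{\psi'(y)}{\psi(y)}\le\frac C{1+y_+}\qquad\text{on }\R,\\
\psi(y)=A\gamma e^{\kappa y}\big[1+O(e^{cy})\big]\qquad\text{for }y\le0 .
\end{gathered}
\end{equation}
Note also that $|U'|\le CU$.

\begin{lemma}\label{lem:shape}
For all $t\ge1$ and $y\in\R$,
\[
|\dot\ell(t)|\le\frac Ct\qquad\text{and}\qquad |h(t,y)-U(y)|\le\frac Ct(1+y_+)^2U(y).
\]
\end{lemma}

For a function $u(t,x)$, put
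\[
\tilde u(t,x)=e^{\lambda x}u(t,x+c_*t),\qquad J_t[u]=\int\psi(x+\ell(t))\,\tilde u(t,x)\dd x .
\]

\begin{lemma}\label{lem:position}
Let $u$ solve \eqref{eq:kpp}, with $u_0$ as in \textup{(B)} and $u_0\le\one_{(-\infty,0]}$. Then
\begin{equation}\label{eq:J}
\lim_{t\to\infty}J_t[u]=2\sqrt\pi\,\lambda\, e^{\lambda\bar x[u_0]} .
\end{equation}
Moreover, for $t\ge1$,
\begin{equation}\label{eq:sharp}
\ell(t)=\frac3{2\lambda}\log t-\bar x_0+O\big(t^{-1/2}\big).
\end{equation}
\end{lemma}

Such statements are known for smoother $f$. The rate $1/t$ for the shape is in \cite{Graham,AHR}, and its relation to $\dot\ell$ is studied in \cite{BB}. The rate in \eqref{eq:sharp} was predicted in \cite{EvS} and proved for $f(u)=u-u^2$ in \cite{NRR2}. Formula \eqref{eq:J} is a version of the classical integral formula for the shift \cite{Bramson,LS,ABK}. We prove the two lemmas in Sections~\ref{sec:shape} and~\ref{sec:position}.

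\subsection*{The gap as a moment}

Fix $a>0$ and $\eta\in(0,1]$, and define
\[
z(t,x)=\P\big(x_1(t)-x\in[a,a+\eta],\ x_2(t)<x\big),\qquad \bar z(t,x)=\P\big(x_1(t)-x\in[a,a+\eta]\big).
\]
We have $z\le\bar z\le H$, and Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int\bar z(t,x)\dd x=\eta,\qquad \int z(t,x)\dd x=\int_a^{a+\eta}\P\big(x_1(t)-x_2(t)>a'\big)\dd a' .
\end{equation}

\begin{lemma}\label{lem:gap}
The function $z$ solves $\partial_tz=\partial_x^2z+f'(H)z$ with $z(0,\cdot)=\one_{[-a-\eta,-a]}$. Both limits below exist, and
\[
\lim_{t\to\infty}\int z(t,x)\dd x=\frac{e^{-\lambda\bar x_0}}{2\lambda^2\sqrt\pi}\lim_{t\to\infty}J_t[z].
\]
\end{lemma}

\begin{proof}
For $\eps\in(0,1)$, let $u_\eps$ solve \eqref{eq:kpp} with initial condition $\one_{(-\infty,0]}-\eps\one_{[-a-\eta,-a]}$, and let $\bar x_\eps$ be its shift. In the product \eqref{eq:mckean}, a particle contributes $1$ if it lies to the left of $x$, contributes $\eps$ if it lies in $[x+a,x+a+\eta]$, and contributes $0$ otherwise. Sorting by the number of particles in $[x,\infty)$, we find
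\begin{equation}\label{eq:expand}
0\le H-u_\eps-\eps z\le\eps^2\bar z .
\end{equation}
So $(H-u_\eps)/\eps\to z$ uniformly as $\eps\to0$, and passing to the limit in Duhamel's formula gives the equation for $z$.

By \eqref{eq:rough} and \eqref{eq:monotone}, $\bar z(t,m(t)+x)\le C(a)e^{-c|x|}$. Hence (B) and dominated convergence give $\int(H-u_\eps)\dd x\to\bar x_0-\bar x_\eps$ as $t\to\infty$. Integrating \eqref{eq:expand}, we see that $\bar x_0-\bar x_\eps=O(\eps)$, and that every limit point of $\int z\dd x$ equals
\[
\frac{\bar x_0-\bar x_\eps}\eps+O(\eps).
\]
Next apply $J_t$ to \eqref{eq:expand}. By $\bar z\le H$ and \eqref{eq:J}, every limit point of $J_t[z]$ equals
\[
2\sqrt\pi\,\lambda\,\frac{e^{\lambda\bar x_0}-e^{\lambda\bar x_\eps}}\eps+O(\eps)=2\sqrt\pi\,\lambda^2e^{\lambda\bar x_0}\,\frac{\bar x_0-\bar x_\eps}\eps+O(\eps).
\]
Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

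\subsection*{A Brownian expectation}

The tilted function $\tilde z$ solves $\partial_t\tilde z=\partial_x^2\tilde z-V\tilde z$, where
\[
V(t,x)=F'\big(H(t,x+c_*t)\big)=F'\big(h(t,x+\ell(t))\big)\in[0,N].
\]
Let $B$ be a Brownian motion of variance $2t$, started at $-a$ under $\P_{-a}$, and set
\[
Z_t=\exp\Big(-\int_0^tV(s,B_s)\dd s\Big),\qquad I(t;a)=\E_{-a}\big[Z_t\,\psi(B_t+\ell(t))\big].
\]
The Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
J_t[z]=\int_a^{a+\eta}e^{-\lambda a'}I(t;a')\dd a' .
\end{equation}

If the front were an exact wave with constant delay $\ell$, then \eqref{eq:ode} would make $Z_t\psi(B_t+\ell)$ a martingale, and $I$ would equal $\psi(-a+\ell)\approx A\gamma e^{-\kappa a}e^{\kappa\ell}$. The next proposition says that this remains correct, provided we evaluate $\ell$ at the time
\[
t_*=\frac a{2\kappa}
\]
when the relevant paths reach the front. The power of $a$ in the theorem is thus the factor $e^{\kappa\ell(t_*)}$.

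\begin{proposition}\label{prop:main}
As $a\to\infty$, uniformly in $t\ge a$,
\[
I(t;a)=A\gamma\,t_*^{3\kappa/(2\lambda)}e^{-\kappa(a+\bar x_0)}\Big[1+O\big(a^{-1/2}\big)\Big].
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functions $a\mapsto\P(x_1(t)-x_2(t)>a)$ are nonincreasing. By \eqref{eq:fubini} and Lemma~\ref{lem:gap}, their integrals over every interval $[a,a+\eta]$ converge as $t\to\infty$. Hence they converge to a nonincreasing right-continuous function $G$ at its points of continuity. By Lemma~\ref{lem:gap} and \eqref{eq:FK},
\[
\int_a^{a+\eta}G(a')\dd a'=\frac{e^{-\lambda\bar x_0}}{2\lambda^2\sqrt\pi}\lim_{t\to\infty}\int_a^{a+\eta}e^{-\lambda a'}I(t;a')\dd a' .
\]
Insert Proposition~\ref{prop:main}, divide by $\eta$, and let $\eta\to0$. This gives the stated asymptotics for $G(a)$. In particular $G(+\infty)=0$, so the gap converges in law and $G(a)=\P(d_{12}>a)$.
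\end{proof}

\section{The late times}\label{sec:late}

We now begin the proof of Proposition~\ref{prop:main}. This section handles the path after it has come within about $\sqrt t$ of the front. Throughout, $y=x+\ell(t)$ and $b=\psi'/\psi$.

Since $F'$ is increasing and concave with $F'(0)=0$,
\begin{equation}\label{eq:concave}
|F'(p)-F'(q)|\le\frac{F'(q)}q\,|p-q|\qquad\text{for }p\in[0,1],\ q\in(0,1].
\end{equation}
With Lemma~\ref{lem:shape} and \eqref{eq:F}, this gives $|V(t,x)-F'(U(y))|\le Ct^{-1}(1+y_+)^2U(y)^\beta$. By Lemma~\ref{lem:shape} and the lower bound on $b$ in \eqref{eq:psi}, we can therefore fix $K$ such that
\begin{equation}\label{eq:K}
\big|\dot\ell(t)\,b(y)+F'(U(y))-V(t,x)\big|\le\frac{K\,b(y)}t\qquad\text{for }t\ge1,\ x\in\R .
\end{equation}
For a constant $M>0$, define
\[
\varphi(t,y)=\frac Kt\Big(\sqrt{y^2+t}-y\Big)+\frac M{\sqrt t},\qquad \Psi_\pm(t,x)=\psi(y)\,e^{\pm\varphi(t,y)} .
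\]

\begin{lemma}\label{lem:barrier}
If $M$ is large enough, then $\pm(\partial_t+\partial_x^2-V)\Psi_\pm\le0$ for all $t\ge1$ and $x\in\R$.
\end{lemma}

\begin{proof}
Using $\psi''=F'(U)\psi$, we compute
\begin{equation}\label{eq:compute}
\frac{(\partial_t+\partial_x^2-V)\Psi_\pm}{\Psi_\pm}=\big[\dot\ell b+F'(U)-V\big]+\varphi_y^2\pm\big[\varphi_t+\dot\ell\varphi_y+\varphi_{yy}+2b\varphi_y\big].
\end{equation}
The derivatives of $\varphi$ satisfy
\[
\varphi_y=\frac Kt\bigg(\frac y{\sqrt{y^2+t}}-1\bigg),\qquad \varphi_{yy}=\frac K{(y^2+t)^{3/2}}\le\frac K{t^{3/2}},\qquad \varphi_t\le\frac{K-M}{2t^{3/2}} .
\]
Thus $\varphi_y^2+|\dot\ell\varphi_y|\le Ct^{-2}$. Since $y_+b(y)$ is bounded, we also have $2b\varphi_y\le-2Kb/t+Ct^{-3/2}$. None of these constants depends on $M$. By \eqref{eq:K}, the right side of \eqref{eq:compute}, multiplied by $\pm1$, is at most
\[
\frac{Kb}t-\frac{2Kb}t+\Big(C-\frac M2\Big)t^{-3/2}.
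\]
This is negative once $M\ge2C$.
\end{proof}

Fix such an $M$. Then
\begin{equation}\label{eq:phi}
0\le\varphi(t,y)\le C\Big(\frac1{\sqrt t}+\frac{y_-}t\Big),
\end{equation}
and in particular $\Psi_-\le\psi(y)\le\Psi_+$. The functions $\Psi_\pm$ and $\partial_x\Psi_\pm$ grow at most exponentially in $x$. By It\^o's formula, $Z_t\Psi_+(t,B_t)$ is therefore a supermartingale for $t\ge1$, and $Z_t\Psi_-(t,B_t)$ is a submartingale. For every stopping time $\tau$ with $1\le\tau\le t$, optional stopping gives
\begin{equation}\label{eq:sandwich}
\E_{-a}\big[Z_\tau\Psi_-(\tau,B_\tau)\big]\le I(t;a)\le\E_{-a}\big[Z_\tau\Psi_+(\tau,B_\tau)\big].
\end{equation}

\section{The early times --- Proof of Proposition~\ref{prop:main}}\label{sec:early}

Let $a$ be large and $t\ge a$. We apply \eqref{eq:sandwich} with
\[
\tau=\min\Big\{a,\ \inf\{s\ge1:B_s\ge-\sqrt a\}\Big\}.
\]
The level $-\sqrt a$ is far enough from the front for $V$ to be almost constant, and close enough for $\varphi$ to be of order $a^{-1/2}$. Indeed, \eqref{eq:concave} with $q=1$ gives $N-V\le N(1-h)$. Since $\ell(s)\le C\log a$ for $s\le a$, it follows from \eqref{eq:monotone} and \eqref{eq:wave} that
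\begin{equation}\label{eq:flat}
0\le N-V(s,x)\le Ce^{-c\sqrt a}\qquad\text{for }0<s\le a,\ x\le-\sqrt a .
\end{equation}

Let $\Q$ have density $e^{\kappa(B_a+a)-Na}$ with respect to $\P_{-a}$. Under $\Q$, the process $W_s=B_s+a-2\kappa s$, $s\le a$, is a Brownian motion of variance $2s$ started at $0$. Put $Y=B_\tau+\ell(\tau)$. Then
\begin{equation}\label{eq:factors}
\E_{-a}\big[Z_\tau\Psi_\pm(\tau,B_\tau)\big]=e^{-\kappa a}\,\E_\Q[\Xi_\pm],\qquad
\Xi_\pm=\big(e^{N\tau}Z_\tau\big)\cdot\big(e^{-\kappa Y}\psi(Y)\big)\cdot e^{\kappa\ell(\tau)}\cdot e^{\pm\varphi(\tau,Y)} .
\end{equation}
We estimate these four factors in terms of $R=\sup_{s\le a}|W_s|$, which satisfies $\Q(R>r)\le2e^{-r^2/(4a)}$.

\subsection*{The main contribution}

Suppose that $R\le a/4$. Then $B_s<-\sqrt a$ for $s\le1$, while $B_a>0$. So $\tau$ is the first hitting time of $-\sqrt a$, and $2\kappa\tau=a-\sqrt a-W_\tau$. Hence
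\[
|\tau-t_*|\le\frac{\sqrt a+R}{2\kappa}\le\frac{t_*}2,\qquad Y=-\sqrt a+O(\log a).
\]
By \eqref{eq:flat}, \eqref{eq:psi}, \eqref{eq:sharp} and \eqref{eq:phi}, the four factors are, in order,
\begin{gather*}
1+O\big(ae^{-c\sqrt a}\big),\qquad A\gamma\big[1+O\big(e^{-c\sqrt a}\big)\big],\\
t_*^{3\kappa/(2\lambda)}e^{-\kappa\bar x_0}\big[1+O\big(a^{-1/2}+R/a\big)\big],\qquad 1+O\big(a^{-1/2}\big).
\end{gather*}
Since $\E_\Q R\le C\sqrt a$ and $\Q(R>a/4)\le2e^{-ca}$, we obtain
\begin{equation}\label{eq:good}
\E_\Q[\Xi_\pm;R\le a/4]=A\gamma\,t_*^{3\kappa/(2\lambda)}e^{-\kappa\bar x_0}\Big[1+O\big(a^{-1/2}\big)\Big].
\end{equation}

\subsection*{The remaining paths}

On every path, the first factor is bounded, because \eqref{eq:flat} applies for $1\le s<\tau$. The second is bounded by \eqref{eq:psi}, and the third is at most $Ca^{3\kappa/(2\lambda)}$. For the fourth, either $B_\tau\ge-\sqrt a$, or else $\tau=a$ and $B_\tau\ge-R$. In both cases \eqref{eq:phi} gives $\varphi(\tau,Y)\le C(\sqrt a+R/a)$. Therefore
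\begin{equation}\label{eq:bad}
\E_\Q[\Xi_\pm;R>a/4]\le Ce^{C\sqrt a}\,\E_\Q\big[e^{CR/a};R>a/4\big]\le Ce^{-ca}.
\end{equation}
Inserting \eqref{eq:factors}, \eqref{eq:good} and \eqref{eq:bad} into \eqref{eq:sandwich} proves Proposition~\ref{prop:main}.\qed

\section{The shape of the front --- Proof of Lemma~\ref{lem:shape}}\label{sec:shape}

That a rough front location already yields a sharp rate for the shape is the theme of \cite{AHR}. We obtain this here from the convexity of $t\mapsto\E x_1(t)$. By \eqref{eq:monotone} and the continuity of $\dot\ell$, the lemma holds on bounded time intervals, so we assume $t\ge2$.

\subsection*{An integral bound}

Let $X(t,\cdot)$ be the inverse of $H(t,\cdot)$, and set $\rho(t,q)=|(U^{-1})'(q)|-|\partial_qX(t,q)|$. By (K) and (B), $\rho$ is nonnegative and nonincreasing in $t$. Integrating the wave equation gives $\int f(U)\dd x=c_*$. Hence
\[
\delta(t):=c_*-\int f(H(t,x))\dd x=\int_0^1f(q)\rho(t,q)\dd q
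\]
is also nonnegative and nonincreasing. Integrating \eqref{eq:kpp} shows that
\[
\E x_1(t)=\int\big[H(t,x)-\one_{(-\infty,0]}(x)\big]\dd x
\]
has derivative $c_*-\delta(t)$. Moreover, $\E x_1(t)=\sigma(t)+O(1)$ by \eqref{eq:monotone}. Thus \eqref{eq:rough} gives
\[
\frac t2\,\delta(t)\le\int_{t/2}^t\delta(s)\dd s=\ell(t)-\ell(t/2)+O(1)\le C .
\]
Now compute the area between the graphs of $h(t,\cdot)$ and $U$ by horizontal slices. The graphs cross at height $q_0=U(0)$, and $f(q)\ge c\min\{q,1-q\}$ by concavity. So
\begin{equation}\label{eq:L1}
\|h(t,\cdot)-U\|_{L^1}=\int_0^{q_0}q\,\rho\dd q+\int_{q_0}^1(1-q)\rho\dd q\le C\delta(t)\le\frac Ct .
\end{equation}
This bound holds for all $t\ge1$.

\subsection*{A uniform bound}

For $s\in[t-1,t]$, compare $H$ with an exact wave by setting
\[
w(s,x)=H(s,x)-U\big(x-\sigma(t-1)-c_*(s-t+1)\big).
\]
Then $\partial_sw=\partial_x^2w+gw$, where $g$ is an average of values of $f'$. This coefficient is bounded and H\"older continuous, uniformly in $t$. By \eqref{eq:L1}, $\|w(t-1,\cdot)\|_{L^1}\le C/t$. Comparison with the heat equation gives $|w|\le C/t$ for $s\ge t-1/2$. Interior Schauder estimates then give $|\partial_xw|+|\partial_sw|\le C/t$ at $s=t$.

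At the point $(t,\sigma(t))$, we have $|\partial_xH|\ge|U'(0)|$ by \eqref{eq:monotone}, and
\[
\dot\ell\,\partial_xH=\partial_tH+c_*\partial_xH=\partial_sw+c_*\partial_xw=O(1/t).
\]
Hence $|\dot\ell(t)|\le C/t$. It follows that $\sigma(t-1)+c_*=\sigma(t)+O(1/t)$, so the bounds on $w$ give
\begin{equation}\label{eq:C1}
|h-U|+|\partial_yh-U'|\le C/t .
\end{equation}
This proves the lemma for $y\le0$.

\subsection*{The leading edge}

For $y>0$, we have $\partial_th\ge0$ by \eqref{eq:monotone}, that is,
\[
\partial_y^2h+c_*\partial_yh+f(h)\ge\dot\ell\,\partial_yh .
\]
Subtract this from the wave equation and use $f(U)-f(h)\ge f'(U)(U-h)$. For fixed $t$, the function $d(y)=e^{\lambda y}(U-h)\ge0$ then satisfies $d''-F'(U)d\le Ct^{-1}e^{\lambda y}|\partial_yh|$. By \eqref{eq:ode},
\[
\big(\psi^2(d/\psi)'\big)'=\psi\big(d''-F'(U)d\big)\le\frac Ct\,\psi e^{\lambda y}|\partial_yh| .
\]
For $n\ge0$ we have $\int_n^{n+1}|\partial_yh|\dd y\le h(t,n)\le U(n)$. So the right side has integral at most $C(1+n)^2/t$ over $[n,n+1]$. Also $d(0)=0$, and $d'(0)\le C/t$ by \eqref{eq:C1}. Integrating once gives $\psi^2(d/\psi)'\le C(1+y)^3/t$. Since $\psi\ge c(1+y)$, a second integration gives $d/\psi\le C(1+y)^2/t$. Finally, $d/\psi=(U-h)/|U'|$ and $|U'|\le CU$, which completes the proof.\qed

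\section{The position of the front --- Proof of Lemma~\ref{lem:position}}\label{sec:position}

In the spirit of \cite{BBD}, we regard \eqref{eq:kpp} as a heat equation on the whole line with a sink at the front. The function $v=\tilde u$ solves
\[
\partial_tv=\partial_x^2v-S,\qquad S(t,x)=e^{\lambda x}F\big(u(t,x+c_*t)\big).
\]
It lies below the heat evolution of $e^{\lambda x}\one_{(-\infty,0]}(x)$, which justifies the integrations by parts that follow. From $u\le H$, $h\le CU$ and \eqref{eq:rough}, we get
\begin{equation}\label{eq:apriori}
v(t,x)\le\frac{C\,e^{\lambda(x+\ell(t))}U(x+\ell(t))}{(t+1)^{3/2}},\qquad 0\le S(t,x)\le\frac{C\,e^{-c|x+\ell(t)|}}{(t+1)^{3/2}} .
\end{equation}
Constants in this section may depend on $u_0$.

\subsection*{The first moment}

The derivative of $\int xv\dd x$ is $-\int xS\dd x=O(t^{-3/2}\log t)$. Hence the limit
\[
\mu=\lim_{t\to\infty}\int xv(t,x)\dd x
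\]
exists. By \eqref{eq:apriori}, $\int x_-v\dd x\to0$, so $\int x_+v\dd x$ is bounded. Splitting the integral at $x=\sqrt t$ and using \eqref{eq:apriori} on the left, we find $\int v\dd x\le Ct^{-1/2}$. Since $\psi(x+\ell(t))=\lambda x+O(\log t+x_-)$, it follows that
\begin{equation}\label{eq:mu}
J_t[u]\to\lambda\mu .
\end{equation}

To identify $\mu$, fix a large time $T$ and write $y=x+\ell(T)$. We test $v(s,x)$ against $\Gamma(T-s,y)$, where
\[
\Gamma(r,y)=\frac y{(r+1)^{3/2}}\,e^{-y^2/(4(r+1))}
\]
solves the heat equation. We evaluate the result at $s=T/2$ in two ways.

\subsection*{The times before $T/2$}

The kernel $k(s,y)=\Gamma(T-s,y)-T^{-3/2}y$ solves the backward heat equation. For $s\le T/2$ it satisfies $|k|\le CT^{-5/2}|y|(1+s+y^2)$. Let $L(s)=1+|\log(T/(s+1))|$, so that $|\ell(T)-\ell(s)|\le CL(s)$ by \eqref{eq:rough}. Then \eqref{eq:apriori} gives
\begin{align*}
\bigg|\int kv\dd x\Big|_{s=T/2}\bigg|&\le\int|k|v\dd x\Big|_{s=0}+\int_0^{T/2}\!\!\int|k|S\dd x\dd s\\
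&\le\frac C{T^{5/2}}\bigg(\log^3T+\int_0^{T/2}\frac{L(s)^3}{\sqrt{s+1}}\dd s\bigg)\le\frac C{T^2} .
\end{align*}
Likewise, since $\int yv(s,x)\dd x\to\mu$ as $s\to\infty$,
\[
\bigg|\int yv(T/2,x)\dd x-\mu\bigg|\le\int_{T/2}^\infty\!\int|y|S\dd x\dd s\le C\int_{T/2}^\infty\frac{L(s)}{s^{3/2}}\dd s\le\frac C{\sqrt T} .
\]
Together these give
\begin{equation}\label{eq:first}
\int\Gamma(T/2,y)\,v(T/2,x)\dd x=\mu T^{-3/2}+O(T^{-2}).
\end{equation}

\subsection*{The times after $T/2$}

Put $u_T(r,y)=u(T-r,\sigma(T)-c_*r+y)$. Integrating the equation for $v$ against $\Gamma$ over $[T/2,T]$ shows that the left side of \eqref{eq:first} equals $e^{-\lambda\ell(T)}\Lambda_T[u_T]$, where
\[
\Lambda_T[w]=\int\Gamma(0,y)e^{\lambda y}w(0,y)\dd y+\int_0^{T/2}\!\!\int\Gamma(r,y)e^{\lambda y}F(w(r,y))\dd y\dd r .
\]
Let $\xi=\bar x[u_0]-\bar x_0$. By \eqref{eq:ode}, the same identity applies to the time-independent function $U_\xi=U(\cdot-\xi)$. With \eqref{eq:psi} and $\int y_+\Gamma\dd y=2\sqrt\pi$, it gives
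\[
\Lambda_T[U_\xi]=\int\Gamma(T/2,y)e^{\lambda y}U_\xi(y)\dd y=2\sqrt\pi\,e^{\lambda\xi}+O(T^{-1/2}).
\]
Comparing with \eqref{eq:first}, we arrive at
\begin{equation}\label{eq:key}
\mu\,T^{-3/2}e^{\lambda\ell(T)}=2\sqrt\pi\,e^{\lambda\xi}+\big(\Lambda_T[u_T]-\Lambda_T[U_\xi]\big)+O(T^{-1/2}).
\end{equation}

For $0\le r\le T/2$, we have
\begin{equation}\label{eq:uT}
u_T(r,y)\le h\big(T-r,\ y+\ell(T-r)-\ell(T)\big)\le CU(y),
\end{equation}
and $|\Gamma(r,y)|\le|y|(r+1)^{-3/2}$. By (B), $u_T\to U_\xi$ pointwise as $T\to\infty$. So the difference in \eqref{eq:key} tends to $0$ by dominated convergence. Since $T^{-3/2}e^{\lambda\ell(T)}\to e^{-\lambda\bar x_0}$, we conclude that $\mu=2\sqrt\pi\,e^{\lambda\bar x[u_0]}$. In view of \eqref{eq:mu}, this is \eqref{eq:J}.

Finally, take $u=H$. Then $\xi=0$, and the first inequality in \eqref{eq:uT} is an equality. Both bounds in Lemma~\ref{lem:shape}, together with $|U'|\le CU$, give
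\[
|u_T(r,y)-U(y)|\le\frac{C(r+1)}T(1+y_+)^2U(y).
\]
By \eqref{eq:F} and \eqref{eq:uT}, it follows that $e^{\lambda y}|F(u_T)-F(U)|\le C(r+1)T^{-1}e^{-c|y|}$. Therefore
\[
\big|\Lambda_T[u_T]-\Lambda_T[U]\big|\le\frac CT+\frac CT\int_0^{T/2}\frac{\dd r}{\sqrt{r+1}}\le\frac C{\sqrt T} .
\]
Now \eqref{eq:key} reads $T^{-3/2}e^{\lambda(\ell(T)+\bar x_0)}=1+O(T^{-1/2})$, which is \eqref{eq:sharp}.\qed

\end{document}
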